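\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bs}{\mathbf}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of irreducibility for random polynomials\\ with coefficients in a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
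Bazin \cite{bazin} considered a monic polynomial of degree $n$ whose coefficients are independent and uniform over $N$ consecutive integers. He showed that $X$ and the cyclotomic polynomials of degree less than $C$ account for its probability of being reducible up to $O_C(n^{-C/2})$, provided $N$ is large in terms of $C$ (with $N\ge10^8$ for $C=1$). We give a short proof, which is valid for every $N\ge2$. It extends Kogler's argument for coefficients in $\{0,1\}$ by comparing two sums of squares, and needs neither a sieve nor equidistribution modulo primes. An independent last section also shortens the proof of Bazin's master theorem on general measures.
\end{abstract}

\section{Introduction}
\subsection{Main results}

Let $A(X)=\sum_{j=0}^na_jX^j\in\Z[X]$, where $a_n=1$ and $a_0,\dots,a_{n-1}$ are independent random variables. Unless stated otherwise, they are uniform over a segment $I=\llbracket a,a+N-1\rrbracket$ with $N\ge2$, and we put $H:=|a|+N$. A \emph{factor} means a monic non-constant divisor in $\Z[X]$. For $C>0$, the set $U_C$ consists of $0$ and the roots of unity of degree less than $C$ over $\Q$.

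For $I=\{0,1\}$ and $a_0=1$, Konyagin \cite{konyagin} showed that factors of degree at most $cn/\log n$ are rare. Breuillard and Varj\'u \cite{bv} obtained the estimate (\ref{main-eq}) below for a fixed law of the coefficients, under the Riemann hypothesis for Dedekind zeta functions. Unconditionally, irreducibility with high probability was proved by Bary-Soroker and Kozma \cite{bk} for $I=\llbracket1,N\rrbracket$ when $N$ has four distinct prime factors, and by Bary-Soroker, Koukoulopoulos and Kozma \cite{bkk} for all $N\ge35$, given $a_0\neq0$. Bazin refined their method as follows.

\begin{theorem}[Bazin {\cite[Theorem 1.1.4]{bazin}}]\label{bazin}
For each $C>0$ there are $N_0$ and $\delta>0$ such that, if $n\ge(\log H)^3$ and $N\ge N_0$, then
\begin{equation}\label{main-eq}
\Pro(A\text{ reducible})=\Pro\big(\exists\zeta\in U_C:A(\zeta)=0\big)+O_C(n^{-C/2}).
\end{equation}
For $2\le N<N_0$, the same holds with ``reducible'' replaced by ``has a factor of degree at most $\delta n$''. When $C=1$, one may take $N_0=10^8$.
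\end{theorem}

Kogler \cite{kogler} recently settled the case $I=\{0,1\}$ by a different method, and left other laws of the coefficients to future work. We extend his method to all segments.

\begin{theorem}\label{main}
Let $C>0$. The estimate (\ref{main-eq}) holds for all $N\ge2$, $a\in\Z$ and $n\ge(\log H)^3$, with an implied constant depending only on $C$.
\end{theorem}

This is Theorem \ref{bazin} with $N_0=2$ and $\delta=1/2$. Taking $C=1$ gives
$$\Pro(A\text{ reducible})=\Pro(a_0=0)+O(1/\sqrt n),$$
which contains both parts of \cite[Theorem 1.1.2]{bazin}.

\subsection{Factors of large degree}

The heart of the proof is a bound for each degree separately.

\begin{theorem}\label{large}
There is an absolute constant $c>0$ such that, for $1\le d\le n/2$,
$$\Pro(a_0\neq0\text{ and $A$ has a factor of degree }d)=O\big(\e^{-cd^2/n}+H\e^{-d/50}\big).$$
\end{theorem}

It takes the place of the following master theorem, from which Bazin derives Theorem \ref{bazin}. We write $\widehat\mu(\theta)=\sum_x\mu(x)\e^{2\pi\mathrm{i}\theta x}$.

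\begin{theorem}[Bazin {\cite[Theorem 1.2.1]{bazin}}]\label{master}
Let the $a_j$ have arbitrary laws $\mu_j$ on $\Z$. Let $P\le n^{1/4}$ be a product of $r\ge4$ distinct primes and let $s\ge1$ be an integer. Suppose that
\begin{equation}\label{hyp}
\sum_{k\in\Z/Q\Z}\big|\widehat{\mu_j}(k/Q+\ell/R)\big|^s\le\Big(1-\frac1{\log n}\Big)\sqrt Q
\end{equation}
whenever $j<n$, $P=QR$, $Q>1$ and $\ell\in\Z$. Put $u:=(1-1/r)/\log2$ and $\kappa:=u\log u-u+1$. Then for $1\le n_1\le n/2s$ and $\varepsilon>0$,
$$\Pro\big(A\text{ has a factor of degree in }[n_1,n/2s]\big)=O_{r,s,\varepsilon}\big(n_1^{-r\kappa+\varepsilon}\big).$$
\end{theorem}

The whole proof of Theorem \ref{main} is in Sections \ref{sec-large} and \ref{sec-main}, and does not use Theorem \ref{master}. Since the latter also covers measures that are not uniform, we give it a short proof of its own in Section \ref{sec-general}.

\subsection{Definitions and notations}

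Let $m:=a+(N-1)/2$ be the midpoint of $I$. For $x\in\Z$, let $\overline x$ be the element of $I$ congruent to $x$ modulo $N$, and put
$$q(x):=\frac{(x-m)^2}{N^2},\qquad\rho(x):=\frac{\dist(x,I)}N,\qquad w(x):=\e^{-40\rho(x)}.$$
The reversal of a polynomial $B$ is $B^*:=X^{\deg B}B(1/X)$. Coefficients are denoted by the corresponding lower-case letter.

\begin{definition}
Suppose $a_0\ne0$. A \emph{$d$-factorisation} of $A$ is an equality $A=BG$ with $B,G\in\Z[X]$ monic and $\deg B=d$. Its \emph{twin} is $F:=B^*G$, and its \emph{excess} is $\sum_{0<k<n}\rho(f_k)$.
\end{definition}

As $b_0g_0=a_0\neq0$, the twin has degree $n$ and $F^*=BG^*$. Hence
\begin{equation}\label{twin}
FF^*=AA^*,\qquad F(1)=A(1),\qquad f_0=g_0,\qquad f_n=b_0.
\end{equation}

\subsection{Outline of the proof of Theorem \ref{main}}

The twin goes back to Ljunggren \cite{ljunggren}. When $I=\{0,1\}$, the relations (\ref{twin}) force the coefficients of $F$ to lie in $I$; see Filaseta \cite{filaseta}. Kogler's idea is to count the pairs $(B,G)$ modulo $2$, revealing their coefficients from both ends inwards, so that successive coefficients of $FF^*=AA^*$ impose new conditions. We follow this plan modulo $N$.

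The obstacle for $N\ge3$ is that the coefficients of $F$ can leave $I$. Our observation is that they cannot do so by much. For almost all pairs $(B,G)$ modulo $N$, the sum $\sum q(\overline{f_k})$ is already about as large as $\sum q(a_k)$. By (\ref{twin}), so is $\sum q(f_k)$. But $\overline x$ is the representative of $x$ nearest to $m$, so the excess must be small. We can then count twins with the weight $w$, whose total mass is barely more than $N$. Each of about $d/2$ coefficients of $FF^*=AA^*$ saves a factor $0.9$. Reciprocal factors need no separate treatment.

This deals with degrees above $n^{3/5}$. Smaller degrees are handled by Konyagin's classical argument. Apart from standard facts, we quote four results, each stated where it is used: the inequalities of Hoeffding, Mahler, Dobrowolski and Kolmogorov--Rogozin.

\section{Ruling out factors of degree $d$}\label{sec-large}

In this section $1\le d\le n/2$ is fixed and $e:=n-d$. There are $N^n$ pairs $(B,G)$ of monic polynomials of degrees $d$ and $e$ over $\Z/N\Z$. There are also $N^n$ equally likely polynomials $A$, and each is determined by its reduction modulo $N$.

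\subsection{Preliminary results}

\begin{lemma}\label{weight}
We have $\rho(x)\le q(x)-q(\overline x)$ for all $x\in\Z$, and $\sum_{x\in\Z}w(x)\le1.05N$.
\end{lemma}
\begin{proof}
Both sides of the first inequality vanish on $I$. If $x$ is at distance $t\ge1$ from $I$, then $|x-m|=t+(N-1)/2$, while $|\overline x-m|\le(N-1)/2$. So $N^2(q(x)-q(\overline x))\ge t(t+N-1)\ge tN$. Finally, $\sum_xw(x)=N+2/(\e^{40/N}-1)\le N+N/20$.
\end{proof}

\begin{lemma}\label{pairs}
If $b,g$ are non-zero integers and $J$ is a set of $N$ consecutive integers, then
$$\sum_{\substack{x,y\in\Z\\ bx+gy\in J}}w(x)w(y)\le0.9N^2.$$
\end{lemma}
\begin{proof}
The reflection $x\mapsto2m-x$ preserves $w$, so after translating $J$ we may assume $b,g\ge1$. Let $x$ be one of the first $\lceil N/2\rceil$ elements of $I$, and $y$ one of the first $\lfloor N/2\rfloor$. Match $(x,y)$ with $(x+\lfloor N/2\rfloor,y+\lceil N/2\rceil)$. This gives $\lfloor N^2/4\rfloor\ge2N^2/9$ disjoint pairs of points of $I^2$. The values of $bx+gy$ at two matched points differ by at least $N$, so they are not both in $J$. Thus $I^2$ contributes at most $7N^2/9$. By Lemma \ref{weight}, the points outside $I^2$ contribute at most $(1.05^2-1)N^2<N^2/9$.
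\end{proof}

\subsection{Ruling out a large excess}

We use Hoeffding's inequality \cite{hoeffding} in the following form. A sum of at most $n$ independent variables with values in $[0,1/4]$ exceeds its mean by $t>0$ or more with probability at most $\e^{-32t^2/n}$, and the same bound holds for the lower tail.

\begin{prop}\label{large-excess}
For $t>0$, the probability that $A$ has a $d$-factorisation of excess greater than $2+3t$ is at most $3\e^{-32t^2/n}$.
\end{prop}
\begin{proof}
Consider any $d$-factorisation. The coefficient of $X^n$ in $FF^*=AA^*$ gives $\sum f_k^2=\sum a_k^2$, and $F(1)=A(1)$ gives $\sum f_k=\sum a_k$. Hence
$$\sum_{k=0}^nq(f_k)=\sum_{k=0}^nq(a_k).$$
To remove the end terms, put $z:=(b_0-1)(g_0-1)$. Expanding, with $a_0=b_0g_0\in I$, we find
$$N^2\big(q(b_0)+q(g_0)-q(1)-q(a_0)\big)=z^2-2z(1+a_0-m)\ge-(1+a_0-m)^2\ge-N^2.$$
By Lemma \ref{weight}, the excess is therefore at most
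$$1+\sum_{0<k<n}q(a_k)-\sum_{0<k<n}q(\overline{f_k}).$$
On $I$, the function $q$ takes values in $[0,1/4]$; let $\sigma$ be its mean there. If the excess is greater than $2+3t$, then, discarding the term $q(\overline{f_e})\ge0$, we get at least one of the inequalities
$$\sum_{0<k<n}\big(q(a_k)-\sigma\big)>t,\qquad\sum_{0<k<e}\big(q(\overline{f_k})-\sigma\big)<-t,\qquad\sum_{e<k<n}\big(q(\overline{f_k})-\sigma\big)<-t.$$

The first has probability at most $\e^{-32t^2/n}$. The other two depend only on $(B,G)$ modulo $N$. Since $B^*(0)=1$, for fixed $B$ the relation $F=B^*G$ makes $(g_0,\dots,g_{e-1})\mapsto(f_0,\dots,f_{e-1})$ a bijection of $(\Z/N\Z)^e$. So if $(B,G)$ is uniform modulo $N$, then $\overline{f_0},\dots,\overline{f_{e-1}}$ are independent and uniform over $I$. The same is true of $\overline{f_n},\dots,\overline{f_{e+1}}$, on fixing $G$ and using $F^*=BG^*$. Each of the last two inequalities thus holds for at most $\e^{-32t^2/n}N^n$ pairs modulo $N$, and each pair comes from at most one $A$.
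\end{proof}

\subsection{Ruling out a small excess}

\begin{prop}\label{small-excess}
Let $h:=\lfloor(d-1)/2\rfloor$. For $E\ge0$, the probability that $A$ has a $d$-factorisation of excess at most $E$ is at most $H\e^{40E}0.9^h$.
\end{prop}
\begin{proof}
Call \emph{border} of a $d$-factorisation the list of integers
$$b_0,\ g_0,\qquad(a_j,a_{n-j},f_j,f_{n-j})\quad(1\le j\le h),$$
and give it the weight $\prod_{j=1}^hw(f_j)w(f_{n-j})$. This weight is at least $\e^{-40E}$ when the excess is at most $E$.

We first bound the total weight of all possible borders. As $b_0g_0\in I\setminus\{0\}$, there are at most $2NH$ choices of $(b_0,g_0)$. Suppose the entries of index less than $j$ have been chosen. The coefficient of $X^j$ in $FF^*=AA^*$ gives
$$b_0f_j+g_0f_{n-j}=a_j+a_0a_{n-j}+\sum_{0<i<j}\big(a_ia_{n-j+i}-f_if_{n-j+i}\big),$$
and the last sum is already known. Choose $a_{n-j}$, in $N$ ways. Then $(f_j,f_{n-j})$ determines $a_j$, and the condition $a_j\in I$ confines $b_0f_j+g_0f_{n-j}$ to a set of $N$ consecutive integers. By Lemma \ref{pairs}, step $j$ multiplies the total weight by at most $0.9N^3$. The total weight is thus at most $2NH(0.9N^3)^h$.

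Next, a given border comes from at most $N^{n-2-3h}$ polynomials $A$. To see this, choose the residues modulo $N$ of the $n-2-3h$ coefficients
$$b_j\quad(h<j<d),\qquad g_j\quad(h<j<e-h).$$
In the ring $(\Z/N\Z)[X]/(X^{h+1})$, the border gives $A^*$, $F$ and $F^*$, and our choice gives $B^*$ because $2h<d$. As $B^*$ and $G^*$ are units of this ring, we recover in turn
$$G^*=A^*/B^*,\qquad G=F/B^*,\qquad B=F^*/G^*.$$
These supply all the missing coefficients of $B$ and $G$ modulo $N$, and so determine $A$.

The number of polynomials $A$ to be counted is therefore at most
$$\e^{40E}\cdot2NH(0.9N^3)^h\cdot N^{n-2-3h}\le H\e^{40E}0.9^hN^n.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{large}}

Apply Propositions \ref{large-excess} and \ref{small-excess} with $t=d/4000$ and $E=2+3t$. Since $h\ge d/2-1$ and $0.9\le\e^{-0.1}$, we have $\e^{40E}0.9^h=O(\e^{0.03d-0.05d})$, and the theorem follows.\qed

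\section{Proofs of the main results}\label{sec-main}

\subsection{Factors of small degree}

The method of this subsection is due to Konyagin \cite{konyagin}; see also \cite[Lemmas 26, 40 and 45]{bv} and \cite[\S7]{bkk}. We give the proofs because we need uniformity in $a$ and $N$.

The Mahler measure of $B=b\prod(X-\alpha_i)$ is $M(B):=|b|\prod\max(1,|\alpha_i|)$. It is multiplicative, is at least $1$ for non-zero $B\in\Z[X]$, and is at most the Euclidean norm of the coefficients. We quote two bounds.
\begin{itemize}
\item Mahler \cite{mahler}: if $\deg B=k$, then $|\Disc B|\le k^kM(B)^{2k-2}$.
\item Dobrowolski \cite{dobrowolski}: if $B\in\Z[X]$ is monic and irreducible of degree $d$, and is neither $X$ nor cyclotomic, then $\log M(B)\ge c_0(\log3d)^{-3}$, with $c_0>0$ absolute.
\end{itemize}

\begin{prop}\label{small}
If $n\ge(\log H)^3$, the probability that $A$ has an irreducible factor of degree at most $n^{3/5}$ which is neither $X$ nor cyclotomic is $O(\e^{-\sqrt n})$.
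\end{prop}
\begin{proof}
We may assume that $n$ exceeds a large absolute constant. We count the possible factors (crudely; see \cite{dk} for sharper bounds), and then bound the probability of each.

Any factor of $A$ has measure at most $M:=nH$. Suppose that two distinct monic irreducible polynomials $B_1,B_2$, of degree $d$ and measure at most $M$, are congruent modulo an integer $k\ge1$. Then $k^d$ divides the non-zero integer $\Res(B_1,B_2)=\prod_{B_1(\alpha)=0}(B_2-B_1)(\alpha)$. Hence
$$k^{2d}\le\big|\Disc(B_1)\Disc(B_2)\Res(B_1,B_2)^2\big|=|\Disc(B_1B_2)|\le(2dM^4)^{2d}.$$
So these polynomials are distinct modulo $\lfloor2dM^4\rfloor+1$, and there are at most $(3dM^4)^d$ of them. Since $\log H\le n^{1/3}$, this leaves at most $\exp(6n^{14/15})$ possible irreducible factors of degree at most $n^{3/5}$.

Fix such a $B$, neither $X$ nor cyclotomic, and a root $\alpha$ of $B$. Call a prime $p$ bad if $\Q(\alpha^p)\ne\Q(\alpha)$. If $p$ is bad and $p\nmid k$, then $\Q(\alpha^{kp})\neq\Q(\alpha^k)$, since otherwise $\Q(\alpha^p)$ would contain $\alpha^k$ and hence $\alpha$. Raising $\alpha$ to the bad primes one after another thus at least halves its degree each time. So there are at most $\log n/\log 2$ bad primes; this remark is Dobrowolski's. By Chebyshev's estimate, there is a prime $p\in[y,2y]$ which is not bad, where $y:=(\log n)^5\log N$. The minimal polynomial of $\alpha^p$ then has measure $M(B)^p$, and Dobrowolski's bound gives $M(B)^p>N\sqrt n$.

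Now condition on all the $a_j$ with $p\nmid j$. If two choices of the other coefficients both gave $A(\alpha)=0$, their difference would be $W(X^p)$, with $W\ne0$, $W(\alpha^p)=0$ and $M(W)\le N\sqrt n$. This is impossible. Hence
$$\Pro(B\mid A)\le N^{-n/p}\le\exp\Big(-\frac n{2(\log n)^5}\Big),$$
and we conclude by summing over $B$.
\end{proof}

Let $\Phi_k$ be the $k$-th cyclotomic polynomial. The Kolmogorov--Rogozin inequality \cite{rogozin} implies that a sum of $\ell$ independent integer variables, none of which takes any value with probability above $1/2$, takes each value with probability $O(\ell^{-1/2})$.

\begin{prop}\label{cyclo}
For $C>0$, we have $\sum_{C\le\varphi(k)\le n^{3/5}}\Pro(\Phi_k\mid A)=O_C(n^{-C/2})$.
\end{prop}
\begin{proof}
We may assume $n$ is large, so that every $k$ in the sum satisfies $k\le n^{2/3}$. The $k$ coefficients of $A$ modulo $X^k-1$ are independent, and each involves at least $n/2k$ of the random $a_j$. Given those of index at least $\varphi(k)$, only one choice of the other $\varphi(k)$ gives a multiple of $\Phi_k$. So, for an absolute constant $K$,
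$$\Pro(\Phi_k\mid A)\le(Kk/n)^{\varphi(k)/2}\le n^{-\varphi(k)/8}.$$
By the second bound, the terms with $\varphi(k)\ge4C+8$ add up to at most $n^{-C/2}$. There are $O_C(1)$ other terms, and each is $O_C(n^{-C/2})$ by the first bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume $n$ is large in terms of $C$, so that a root in $U_C$ makes $A$ reducible. Conversely, suppose $A$ is reducible and has no root in $U_C$. Then $a_0\ne0$, and $A$ has an irreducible factor of some degree $d\le n/2$ which is neither $X$ nor a $\Phi_k$ with $\varphi(k)<C$. By Propositions \ref{small} and \ref{cyclo}, this happens for some $d\le n^{3/5}$ with probability $O_C(n^{-C/2})$. By Theorem \ref{large} and $H\le\exp(n^{1/3})$, it happens for some $d>n^{3/5}$ with probability
$$O\Big(n\exp(-cn^{1/5})+n\exp\big(n^{1/3}-n^{3/5}/50\big)\Big)=O_C(n^{-C/2}).\eqno\qed$$

\begin{remark}
The proof shows that the event ``$a_0\ne0$ and $A$ has a non-cyclotomic irreducible factor of degree at most $n/2$'' has probability $O(\exp(-c'n^{1/5}))$. For $I=\{0,1\}$, Kogler \cite[Theorem 1.2]{kogler} has the stronger bound $O(\exp(-c'n/(\log n)^4))$.
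\end{remark}

\section{The case of general measures}\label{sec-general}

This section proves Theorem \ref{master} and is independent of the previous two. We keep the strategy of \cite{bkk} and \cite{bazin}. The saving comes from using the weight $z^\omega$, familiar from the theory of divisors \cite{ht}, instead of conditioning on friable parts.

Here $p$ runs over the primes dividing $P$. A bold letter denotes a tuple $\bs D=(D_p)$ of monic polynomials $D_p\in\F_p[X]$, with norm $\|\bs D\|:=\prod p^{\deg D_p}$. Products and divisibility are taken componentwise, and $\bs A:=(A\bmod p)_p$. Call $\bs D$ \emph{admissible} if $D_p(0)\ne0$ and $\deg D_p\le L:=n/2s+n/(\log n)^3$ for all $p$, and put
$$\Delta:=\sum_{\bs D\text{ admissible}}\Big|\Pro(\bs D\mid\bs A)-\frac1{\|\bs D\|}\Big|.$$

\subsection{Equidistribution}

The next lemma and its proof are a condensed form of \cite[Proposition 2.3]{bkk}, in the range used by Bazin.

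\begin{lemma}\label{equi}
Each class modulo $p$ has $\mu_j$-measure at most $1-1/4s$. If $n$ is large in terms of $r$ and $s$, then $\Delta\le\exp(-n^{1/6})$.
\end{lemma}
\begin{proof}
If some class had larger measure, then $|\widehat{\mu_j}(k/p)|^s>(1-1/2s)^s\ge1/2$ for all $k$. The sum in (\ref{hyp}) with $Q=p$ and $\ell=0$ would exceed $(p+1)/2\ge\sqrt p$. This proves the first claim. Two independent samples $x,x'$ of $\mu_j$ therefore differ modulo any given $p$ with probability at least $1/4s$. For $\theta\in P^{-1}\Z\setminus\Z$, taking $p$ in the denominator of $\theta$, we get
\begin{equation}\label{sup}
|\widehat{\mu_j}(\theta)|^2=\E\cos2\pi\theta(x-x')\le1-\frac2{sP^2}\le\exp\Big(-\frac2{s\sqrt n}\Big).
\end{equation}

For a tuple $\xi=(\xi_p)$ of proper fractions $\xi_p=\sum_{j\ge0}x_{p,j}X^{-j-1}\in\F_p(X)$, put
$$\theta_j:=\sum_px_{p,j}/p\in\R/\Z,\qquad\psi(\xi):=\prod_{j<n}|\widehat{\mu_j}(\theta_j)|.$$
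The additive characters modulo $\bs D$ are the maps $A\mapsto\exp(2\pi\mathrm{i}\sum a_j\theta_j)$, where $\xi$ runs over the tuples with denominator dividing $\bs D$. So the term of $\bs D$ in $\Delta$ is at most $\|\bs D\|^{-1}\sum_{\xi\ne0}\psi(\xi)$, summed over those $\xi$. If $\xi$ has reduced denominator $\bs D'$, the sum of $1/\|\bs D\|$ over the admissible multiples of $\bs D'$ is at most $n^r/\|\bs D'\|$. There are at most $n^r$ possible degree vectors $(d_p)$ for $\bs D'$. It is thus enough to show, for each of them, that
$$S:=\prod_pp^{-d_p}\sum_\xi\psi(\xi)\le\exp(-n^{1/5}/\log n),$$
where $\xi$ has reduced denominators prime to $X$ and of degrees $d_p$, and $1\le d:=\max d_p\le L$.

The digits $x_{p,j}$ obey a linear recurrence of order $d_p$ which runs in both directions. Hence a non-zero $\xi_p$ never has $d_p$ consecutive zero digits. Taking differences, we see that any $2d_p$ consecutive digits determine $\xi_p$. If $d\le n^{1/5}$, then (\ref{sup}) gives $S\le P^{2d}\exp(-\lfloor n/d\rfloor/s\sqrt n)$, which suffices.

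If $d>n^{1/5}$, let $\lambda:=\min(2d,\lfloor n/s\rfloor)$ and take $s$ disjoint blocks of $\lambda$ consecutive indices in $[0,n)$. By H\"older's inequality, for one of these blocks, starting at $j_0$ say,
$$\sum_\xi\psi(\xi)\le\sum_\xi\prod_{j_0\le j<j_0+\lambda}|\widehat{\mu_j}(\theta_j)|^s.$$
Choose the digits $x_{p,j_0+t}$ successively for $0\le t<2d$. At step $t$, the digits with $2d_p\le t$ are already determined. So $\theta_{j_0+t}$ lies in a fixed set $\{k/Q_t+\ell/R_t:k\in\Z/Q_t\Z\}$, where $Q_t:=\prod_{2d_p>t}p>1$ and $R_t:=P/Q_t$. The step contributes a factor at most $(1-1/\log n)\sqrt{Q_t}$ if $t<\lambda$, by (\ref{hyp}), and at most $Q_t\le\sqrt{PQ_t}$ otherwise. As $\prod_t\sqrt{Q_t}=\prod_pp^{d_p}$, we obtain $S\le\e^{-\lambda/\log n}P^{d-\lambda/2}$. This suffices, because either $\lambda=2d$, or $\lambda=\lfloor n/s\rfloor$ and $d-\lambda/2\le n/(\log n)^3+1$.
\end{proof}

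\subsection{Proof of Theorem \ref{master}}

By dyadic summation, it is enough to show that for $v\le n/4s$ a factor of degree in $[v,2v]$ occurs with probability at most $v^{-r\kappa+o(1)}$. Here $o(1)\to0$ as $v\to\infty$, at a rate depending only on $r$ and $s$. Note that $1<u<2$.

Put $y:=(\log v)^2$. Let $\mathcal I$ be the set of tuples with one component irreducible of degree in $(y,v/(\log v)^5]$ and all others equal to $1$. Let $\omega(\bs D)$ count the elements of $\mathcal I$ dividing $\bs D$. The prime polynomial theorem gives
$$\Lambda:=\sum_{\bs I\in\mathcal I}1/\|\bs I\|=(r+o(1))\log v.$$
Let $T:=2\lceil2\Lambda\rceil$, and let $\bs G$ run over the products of at most $T$ distinct elements of $\mathcal I$. For large $v$, their components have degree at most $\min(v/2,n/(\log n)^3)$. We also have $\Lambda_t:=\sum_{\omega(\bs G)=t}1/\|\bs G\|\le\Lambda^t/t!$.

We discard three events, each of probability at most $v^{-r\kappa+o(1)}$ by Lemma \ref{equi}.
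\begin{itemize}
\item $X^{\lceil y\rceil}$ divides $A$ modulo some $p$. This has probability at most $r(1-1/4s)^y$.
\item $\bs I^2\mid\bs A$ for some $\bs I\in\mathcal I$. This has probability at most $2^{-y}\Lambda+\Delta$.
\item $\omega(\bs A)\ge K:=\lceil u\Lambda\rceil$. Apply Markov's inequality to $\binom{\omega(\bs A)}t$ with $t:=K-\lfloor\Lambda\rfloor$. By Stirling's formula, the probability is at most $(\Lambda_t+\Delta)/\binom Kt\le\Lambda^t\lfloor\Lambda\rfloor!/K!+\Delta=\e^{-(\kappa+o(1))\Lambda}+\Delta$.
\end{itemize}
Outside these events, take a factor of degree $k\in[v,2v]$, reduce it modulo each $p$ and remove the powers of $X$. We get an admissible $\bs D\mid\bs A$ with all degrees in $[k-y,k]$ and with $\omega(\bs D)+\omega(\bs A/\bs D)<u\Lambda$. As $k$ varies, there are $v^{1+o(1)}$ such degree vectors. With $z:=u/2<1$, the remaining probability is at most
\begin{equation}\label{moment}
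z^{-u\Lambda}\sum_{\bs D}z^{\omega(\bs D)}\,\E\big(1_{\bs D\mid\bs A}\,z^{\omega(\bs A/\bs D)}\big),
\end{equation}
the sum being over admissible $\bs D$ with one of these degree vectors.

Since $T$ is even, Taylor's formula gives $z^\omega\le\sum_{t\le T}\binom\omega t(z-1)^t$ for all integers $\omega\ge0$. The expectation in (\ref{moment}) is therefore at most
$$\sum_{\bs G}(z-1)^{\omega(\bs G)}\Pro(\bs{DG}\mid\bs A)\le\frac V{\|\bs D\|}+\sum_{\bs G}\Big|\Pro(\bs{DG}\mid\bs A)-\frac1{\|\bs{DG}\|}\Big|,$$
where
$$V:=\sum_{t\le T}(z-1)^t\Lambda_t\le\prod_{\bs I\in\mathcal I}\Big(1-\frac{1-z}{\|\bs I\|}\Big)+\sum_{t>T}\frac{\Lambda^t}{t!}\le2\e^{-(1-z)\Lambda}.$$
Each $\bs{DG}$ is admissible and arises in at most $(rn+1)^T$ ways. So the error terms contribute at most $\exp(O_r((\log n)^2))\Delta$ to (\ref{moment}), which is negligible. Next, a uniformly random tuple with one of our degree vectors is divisible by $\bs G$ with probability exactly $1/\|\bs G\|$. The same Taylor bound thus gives $\sum_{\bs D}z^{\omega(\bs D)}/\|\bs D\|\le V$ for each degree vector. The main term of (\ref{moment}) is at most
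$$v^{1+o(1)}z^{-u\Lambda}\e^{-2(1-z)\Lambda}=v^{1+o(1)}\e^{-(\kappa+1/r)\Lambda}=v^{-r\kappa+o(1)},$$
where we used $z=u/2$ and $u\log2=1-1/r$.\qed

\end{document}
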